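\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Theo}{Theorem}
\DeclareMathOperator{\Hall}{Hall}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathscr D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}

\title{A two-prime criterion for the Sylow $\pi$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $\pi$-Hall subgroup of a finite group $G$. We prove that the Sylow $\pi$-theorem holds for $G$ if and only if $H$ contains a conjugate of every $\pi$-subgroup whose Frattini quotient is a Schmidt group or a cyclic group whose order is a product of two distinct primes. Nothing is assumed about the structure of $H$. In particular, the theorem of Guo, Revin and Vdovin confirming Wielandt's conjecture extends to Hall subgroups that are not direct products.
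\end{abstract}

\section*{Introduction}

Apart from algebraic groups and one auxiliary free group, all groups below are finite. The letter $\pi$ stands for a set of primes, and $\pi(G)$ is the set of prime divisors of $|G|$.

Sylow's theorem provides one $p$-subgroup that contains a conjugate of every other. Among the $\pi$-subgroups, this role can be played only by a {\em $\pi$-Hall subgroup}, that is, a $\pi$-subgroup whose index has no prime divisors in $\pi$. Following P.~Hall \cite{Hall}, we write $G\in\D_\pi$ if some $\pi$-Hall subgroup of $G$ contains a conjugate of every $\pi$-subgroup. In Wielandt's terminology, the {\em Sylow $\pi$-theorem} then holds for $G$. The existence of a Hall subgroup is not enough, as the subgroups $\Alt_4$ and $\Sym_3$ of $\Alt_5$ show. The classical sufficient condition is the following.

\begin{Theo}\label{W} {\rm (Wielandt \cite{Wie})}
A group with a nilpotent $\pi$-Hall subgroup satisfies $\D_\pi$.
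\end{Theo}

In 1959 Wielandt \cite{Wie2} proposed a generalization and proved it when one of the two factors is nilpotent. Guo, Revin and Vdovin settled the general case.

\begin{Theo}\label{GRVth} {\rm \cite[Theorem 3]{GRV}}
Let $\pi$ be the disjoint union of $\sigma$ and $\tau$, and let $G$ have a $\pi$-Hall subgroup that is the direct product of a $\sigma$-group and a $\tau$-group. Then $G\in\D_\pi$ if and only if $G\in\D_\sigma\cap\D_\tau$.
\end{Theo}

Two later results are closely related. The same authors proved in \cite{Red} that $G\in\D_\pi$ whenever the maximal $\mathfrak X$-subgroups of $G$ are conjugate. Here $\mathfrak X$ is a class closed under subgroups, quotients and extensions, and $\pi$ is the set of primes dividing the orders of its members. So a Hall subgroup $H$ needs to be compared only with the subgroups whose composition factors are sections of $H$. Buturlakin and Khramova \cite{BK} showed that the existence of a solvable $\pi$-Hall subgroup is decided by the pairs of primes in $\pi$.

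We remove the direct product hypothesis from Theorem~\ref{GRVth} and replace it by a condition that is necessary and sufficient. Recall that a {\em Schmidt group} is a nonnilpotent group whose proper subgroups are nilpotent. Call $K$ a {\em test group} if $K/\Phi(K)$ is a Schmidt group or a cyclic group of order $rs$, where $r\ne s$ are primes. The order of a test group has exactly two prime divisors, and the group is generated by two elements of prime power order.

\begin{Theo}\label{main} {\em (Main Theorem)}
Let $H$ be a $\pi$-Hall subgroup of a finite group $G$. Then $G\in\D_\pi$ if and only if every test $\pi$-subgroup of $G$ is conjugate to a subgroup of $H$.
\end{Theo}

Test $\pi$-groups are solvable, so they lie in every class $\mathfrak X$ as above. Hence Theorem~\ref{main} also strengthens the quoted result of \cite{Red}. Examples at the end of the paper show that neither kind of test group can be omitted, and that $K/\Phi(K)$ cannot be replaced by $K$.

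Together with \cite{BK}, the theorem gives a form of Wielandt's conjecture in which even the existence of a $\pi$-Hall subgroup is not assumed.

\begin{Cor}\label{cover}
Let $\pi_i$, $i\in I$, be subsets of $\pi$ such that any two primes of $\pi$ lie in a common $\pi_i$. If $G\in\D_{\pi_i}$ for all $i$, then $G\in\D_\pi$. In particular, if $\pi=\sigma\cup\tau$, $G\in\D_\sigma\cap\D_\tau$ and $G\in\D_{\{s,t\}}$ for all $s\in\sigma$, $t\in\tau$, then $G\in\D_\pi$.
\end{Cor}

In the situation of Theorem~\ref{GRVth}, the group $G$ has nilpotent $\{s,t\}$-Hall subgroups for all $s\in\sigma$, $t\in\tau$. So the substantial implication of that theorem follows from Corollary~\ref{cover} and Theorem~\ref{W}.

\begin{Cor}\label{pairs}
A group satisfies $\D_{\{r,s\}}$ for all $r,s\in\pi$ if and only if it satisfies $\D_\pi$ and its $\pi$-Hall subgroups are solvable.
\end{Cor}

The proof uses the classification of finite simple groups and the known description of their Hall subgroups. The plan of finding an obstructing subgroup for each Hall subgroup of a simple group is that of \cite{Red}. Our task is to find obstructions among test groups.

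\section{Notation and preliminary results}

The set of $\pi$-Hall subgroups of $G$ is $\Hall_\pi(G)$, and $C_n$ is the cyclic group of order $n$. Notation and basic facts on individual simple groups are taken from \cite{Atlas}. The Tits group is counted as sporadic. A simple group of Lie type over $\F_q$ of characteristic $p$ is written as $O^{p'}(\bG^F)$, where $\bG$ is an adjoint simple algebraic group. We put $\SL^+_n=\SL_n$ and $\SL^-_n=\mathrm{SU}_n$. The natural module of a classical group is denoted by $V$.

\begin{Lemma}\label{ext} {\em \cite[Lemma 1]{Hall}, \cite[Theorem 7.7]{RV06}}
Let $N\trianglelefteq G$. If $H\in\Hall_\pi(G)$, then $H\cap N\in\Hall_\pi(N)$ and $HN/N\in\Hall_\pi(G/N)$. Moreover, $G\in\D_\pi$ if and only if $N\in\D_\pi$ and $G/N\in\D_\pi$.
\end{Lemma}

\begin{Lemma}\label{test}
$(1)$ Schmidt groups are test groups. So are cyclic groups whose order has exactly two prime divisors.

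$(2)$ A quotient of a test group is a test group or a cyclic group of prime power order.

$(3)$ Every test $\pi$-subgroup of $G/N$ is the image of a test $\pi$-subgroup of $G$.
\end{Lemma}

\begin{proof}
Part (1) is clear. If $K$ is a test group, then the proper quotients of $K/\Phi(K)$ have order $1$ or a prime \cite[III.5.2]{Hup}. This gives (2). For (3), take $K\leq G$ minimal with the given image $\overline K$. Then $K\cap N\leq\Phi(K)$, so $K/\Phi(K)\simeq\overline K/\Phi(\overline K)$. Finally, $\pi(K)=\pi(K/\Phi(K))$.
\end{proof}

\begin{Lemma}\label{nil}
Suppose that every Schmidt $\pi$-subgroup of $G$ is isomorphic to a subgroup of an $r$-nilpotent group $H$. Then every $\pi$-subgroup of $G$ is $r$-nilpotent.
\end{Lemma}

\begin{proof}
A minimal non-$r$-nilpotent group is a Schmidt group \cite[IV.5.4]{Hup}.
\end{proof}

The next four lemmas state what we need from the classification of Hall subgroups. They share the following hypothesis, which implies $|\pi|\geq2$ and $H\ne S$.
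\begin{itemize}
\item[$(*)$] $S$ is a nonabelian simple group, $\pi\subseteq\pi(S)$, $H\in\Hall_\pi(S)$ and $S\notin\D_\pi$.
\end{itemize}

\begin{Lemma}\label{spor}
Assume $(*)$. If $S=\Alt_n$, then $2,3\in\pi$ and one of the following holds: $n$ is prime and $H$ fixes a point; $n=7$ and $H$ has orbits of lengths $3$ and $4$; $n=8$ and $H$ preserves a partition into two $4$-sets. If $S$ is sporadic, then $(S,H)$ appears in Table~{\rm\ref{tab}}.
\end{Lemma}

\begin{proof}
See \cite[Lemmas 3, 5--7]{GRV}, where the original results are collected. The descriptions in rows 9--12 follow from the lists of maximal subgroups in \cite{Atlas}.
\end{proof}

\begin{table}[ht]
\caption{The column $K$ is used in Lemma~\ref{simple}}\label{tab}
\centering
\begin{tabular}{|r|c|l|c|}\hline
&$S$&$H$&$K$\\ \hline\hline
1&$O'N$&$3^4{:}5$&$C_{15}$\\
2&$M_{11}$&$3^2{:}Q_8.2$&$\Alt_4$\\
3&$M_{11}$&$M_{10}$&$C_6$\\
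4&$M_{23}$&$2^4{:}\Alt_6$, \ $\PSL_3(4){:}2$, \ $2^4{:}\Alt_7$, \ $M_{22}$&$C_{15}$\\
5&$J_1$&$2\times\Alt_4$, \ $2^3{:}7{:}3$&$\Sym_3$\\
6&$J_1$&$2^3{:}7$&$D_{14}$\\
7&$J_1$&$2\times\Alt_5$&$C_{15}$\\
8&$J_4$&$2^{11}{:}(2^6{:}3.\Sym_6)$&$C_{40}$\\ \hline
9&$M_{22}$&$2^4{:}\Alt_6$, the stabilizer of a hexad&$2^4{:}5$\\
10&$M_{23}$&$2^4{:}(3\times\Alt_5){:}2$, the stabilizer of a $3$-set&$2^4{:}5$\\
11&$M_{23}$&$2^4{:}(3\times\Alt_4){:}2$, the stabilizer of a $4$-set&$\SL_2(3)$\\
12&$M_{24}$&$2^6{:}3.\Sym_6$, the stabilizer of a sextet&$2^4{:}5$\\ \hline
\end{tabular}
\end{table}

\begin{Lemma}\label{def}
Assume $(*)$ with $S$ of Lie type and $p\in\pi$. Then $H$ lies in a Borel subgroup, or $H$ is a parabolic subgroup other than a Borel subgroup and one of the following holds:
\begin{itemize}
\item[$(1)$] $S=\PSL_n(q)$ with $n\geq3$;
\item[$(2)$] $S=\Omega^\eta_{2l}(q)$ with $q$ even, $l\geq4$, $\eta=(-1)^{l-1}$, and $H$ is the stabilizer of a singular $1$-space.
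\end{itemize}
\end{Lemma}

\begin{proof}
See \cite[Theorems 1.2 and 3.3]{R99} and \cite[Lemma 2.19]{Red}. In (2), $l$ is a Fermat prime if $\eta=+$, and $l-1$ is a Mersenne prime if $\eta=-$. We need only the parity of $l$.
\end{proof}

\begin{Lemma}\label{cross}
Assume $(*)$ with $S$ of Lie type, $p\notin\pi$ and $\{2,3\}\nsubseteq\pi$. Put $r=\min\pi$ and $\tau=\pi\setminus\{r\}$. Then one of the following holds.
\begin{itemize}
\item[$(1)$] $S={}^2G_2(q)$, $2,7\in\pi$, and $H$ is $2$-nilpotent or a Frobenius group $2^3{:}7$.
\item[$(2)$] $S$ is not a Suzuki or Ree group, and $H$ has a normal abelian $\tau$-Hall subgroup. For some $\varepsilon=\pm1$, all primes of $\pi$ divide $q-\varepsilon$, and $4$ divides $q-\varepsilon$ if $r=2$.
\item[$(3)$] $S=\PSL^\eta_n(q)$, $2<r\leq n$, and $\eta q$ has order $r-1$ modulo $r$. Every $t\in\tau$ divides $q-\eta$ and exceeds $n$. In a suitable basis, $H$ is the image of a $\pi$-Hall subgroup $D\rtimes R$ of $\SL^\eta_n(q)$, where $D$ is a $\tau$-group of diagonal matrices and $R$ is an $r$-group of permutation matrices.
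\end{itemize}
\end{Lemma}

\begin{proof}
For $r=2$ see \cite[Lemma 5.1 and Theorem 5.2]{RV06}. If $S={}^2G_2(q)$, then $7\in\pi$ by \cite[Lemma 3, Condition VII(5)]{GRV}. For odd $r$ see \cite[Lemmas 2(d), 7 and 9--11]{MRV}.
\end{proof}

\begin{Lemma}\label{23}
Assume $(*)$ with $S$ of Lie type, $p\notin\pi$ and $2,3\in\pi$. Then one of the following holds.
\begin{itemize}
\item[$(1)$] $H$ normalizes a maximal torus of $\bG$.
\item[$(2)$] $S=\PSL_2(q)$ and $H$ is $\Alt_4$, $\Alt_5$, or $\Sym_4$; in the last case $q\equiv\pm1\pmod 8$.
\item[$(3)$] $S=\PSL^\eta_n(q)$ with $n\geq3$ and $q\equiv-\eta\pmod3$, or $S=\mathrm{PSp}_n(q)$ with $n\geq4$. The group $H$ preserves a direct decomposition of $V$, orthogonal if $V$ carries a form, into one or more $2$-spaces and at most three $1$-spaces.
\item[$(4)$] $S$ is orthogonal, $\dim V\geq7$, and $H$ preserves an orthogonal decomposition of $V$ into subspaces of dimension at most $2$.
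\item[$(5)$] $S=\PSL_4^\eta(q)$, $3\mid q+\eta$, $5\mid q^2+1$ and $H\simeq2^4.\Alt_6$.
\item[$(6)$] $(S,H)$ is one of $(G_2(q),G_2(2))$, $(\Omega_7(q),\Omega_7(2))$, $(\mathrm P\Omega^+_8(q),\Omega_8^+(2))$ and $(\Omega_9(q),2.\Omega^+_8(2).2)$.
\end{itemize}
\end{Lemma}

\begin{proof}
See \cite[Lemmas 3.1, 4.3, 4.4, 6.7 and 7.1--7.6]{RV10}.
\end{proof}

Let $\bC$ be a connected reductive group over $\F_q$ with Frobenius map $F$, and let $\varepsilon=\pm1$. A {\em Sylow $\varepsilon$-torus} of $\bC$ is a torus that is maximal among those on which $F$ acts as $x\mapsto x^{\varepsilon q}$.

\begin{Lemma}\label{tori}
The Sylow $\varepsilon$-tori of $\bC$ are conjugate under $\bC^F$, and their centralizers are maximal tori. Let $\ell$ be a prime dividing $q-\varepsilon$, with $4\mid q-\varepsilon$ if $\ell=2$. Then the number of Sylow $\varepsilon$-tori is prime to $\ell$.
\end{Lemma}

\begin{proof}
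Let $\phi_m$ be the $m$th cyclotomic polynomial and let $\phi_e=x-\varepsilon$. By Brou\'e and Malle \cite[Th\'eor\`eme 3.4]{BM}, these tori are conjugate and their number is $f(q)$, where
$$f(x)=c\,x^N\prod_{m\ne e}\phi_m(x)^{a_m},\qquad c\in\mathbb Q,\qquad |f(\varepsilon)|=1.$$
For $x=\varepsilon q$, the numbers $(x^m-1)/(x-1)$ and $m$ have the same $\ell$-part. By M\"obius inversion, so do $\phi_m(q)$ and $\phi_m(\varepsilon)$ for $m\ne e$. Hence $\ell\nmid f(q)$.

Finally, take the maximal torus of type $1$ if $\varepsilon=1$, and of type $w_0$ (the longest element) if $\varepsilon=-1$. On it, $F$ multiplies the sum of the positive coroots by $\varepsilon q$. This cocharacter is regular, which proves the claim on centralizers.
\end{proof}

We now construct two kinds of test subgroups.

\begin{Lemma}\label{uni}
Let $q$ be even, $t$ a prime divisor of $q+1$, $n\geq3$ and $0<k<n$. Then $\SL_n(q)$ has a test $\{2,t\}$-subgroup $K$ with $|K:O_2(K)|=t$ that fixes no $k$-dimensional subspace.
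\end{Lemma}

\begin{proof}
Write $V=E_1\oplus\dots\oplus E_c$ as follows. Start with a $1$-space if $k$ is even, continue with $2$-spaces as long as possible, and finish with a $1$-space if necessary. Then $c\geq2$, no two $1$-spaces are adjacent, and no $V_i=E_1\oplus\dots\oplus E_i$ has dimension $k$.

Let $\lambda\in\F_{q^2}$ have order $t$. Let $y\in\SL_n(q)$ act trivially on the $1$-spaces, and irreducibly with eigenvalues $\lambda^{\pm1}$ on the $2$-spaces. The group $U$ of all elements acting trivially on every $V_i/V_{i-1}$ maps $y$-equivariantly onto
$$M=\bigoplus_{i<c}\Hom_{\F_q}(E_{i+1},E_i).$$
On each summand $y$ has the eigenvalue $\lambda$ or $\lambda^2$, and these are conjugate over $\F_2$. So each summand contains the irreducible $\F_2\langle y\rangle$-module $\F_2[\lambda]$. Choose a copy $J\leq M$ of this module that projects nontrivially to every summand. By Lemma~\ref{test}(3), the Schmidt group $J\rtimes\langle y\rangle$ is the image of a test group $K\leq U\langle y\rangle$.

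The $K$-modules $V_i/V_{i-1}$ are irreducible. The modules $V_{i+1}/V_{i-1}$ do not split, because $O_2(K)$ acts nontrivially on them. So a submodule of $V_{i+1}$ that covers $V_{i+1}/V_i$ also covers $V_i/V_{i-1}$. By induction, the $V_i$ are the only nonzero submodules of $V$.
\end{proof}

\begin{Lemma}\label{root}
Let $\bG^*$ be a simply connected simple algebraic group of characteristic $p\geq5$, and let $K\simeq\SL_2(3)$ lie in a long root subgroup $\mathbf L\simeq\SL_2$. Then $K$ normalizes no maximal torus of $\bG^*$.
\end{Lemma}

\begin{proof}
Suppose that $K$ normalizes a maximal torus $\bT$. Let $\mathfrak g$, $\mathfrak l$, $\mathfrak t$ be the Lie algebras of $\bG^*$, $\mathbf L$, $\bT$. An element $x\in K$ of order $4$ is conjugate in $\mathbf L$ to $\alpha^\vee(i)$, where $\alpha$ is the long root defining $\mathbf L$ and $i^2=-1$. The coroot defines a grading $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g(j)$ in which $\mathfrak g(\pm2)$ are the root spaces of $\pm\alpha$. Hence the eigenvectors of $x$ with eigenvalue $\pm i$ are nilpotent, and those with eigenvalue $-1$ lie in $\mathfrak l$.

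The elements of $\mathfrak t$ are semisimple. Moreover, $\mathfrak t\cap\mathfrak l=0$, since $K$ is irreducible on the nonabelian algebra $\mathfrak l$. So $x$ centralizes $\mathfrak t$. By Minkowski's lemma, a lattice automorphism of finite order that is trivial modulo an odd prime is trivial. Thus the Weyl group is faithful on $\mathfrak t$, and $x\in\bT$. This puts the quaternion group $O_2(K)$ inside $\bT$, which is absurd.
\end{proof}

\begin{Lemma}\label{simple}
Let $S$ be a nonabelian simple group, $S\leq X\leq\Aut(S)$ and $H\in\Hall_\pi(S)$. Assume that
\begin{itemize}
\item[$(a)$] if $2\in\pi$, then $|X:N_X(H)|$ is odd;
\item[$(b)$] every test $\pi$-subgroup of $S$ is $X$-conjugate to a subgroup of $H$.
\end{itemize}
Then $S\in\D_\pi$.
\end{Lemma}

\begin{proof}
Suppose not. Replacing $\pi$ by $\pi\cap\pi(S)$, we may assume $(*)$. By Lemma~\ref{test}(2) and Sylow's theorem, $(b)$ also applies to the images in $S$ of test $\pi$-subgroups of a covering group. Condition $(a)$ is used only as follows.
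\begin{itemize}
\item[$(c)$] If $2\in\pi$ and the $S$-class of $H$ has at most two images under $\Aut(S)$, then $X=SN_X(H)$. So $(b)$ holds with conjugation in $S$.
\end{itemize}

C a s e~~1:~~$S=\Alt_n$. By Lemma~\ref{spor}, $n\ne6$, so $X\leq\Sym_n$. If $n=5$, then $\Sym_3$ does not embed in $H\simeq\Alt_4$. If $n\geq7$ is prime and $H$ fixes a point, write $n=4+3u+4v$ with $u,v\geq0$. Then $S$ has a subgroup $\Alt_4$ whose orbits all have length $3$ or $4$, contrary to $(b)$. In the two remaining cases, take $\Alt_4$ with an orbit of length $6$. It fixes no $4$-set and has no subgroup of index $2$, again contrary to $(b)$.

\smallskip
C a s e~~2:~~$S$ is sporadic. In rows 1--8 of Table~\ref{tab}, the group $K$ is a test $\pi$-subgroup of $S$ by \cite{Atlas}. It does not embed in $H$:
\begin{itemize}
\item In row 1, $H$ is not nilpotent by Theorem~\ref{W}. As $3$ has order $4$ modulo $5$, it is a Frobenius group.
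\item In row 2, $H$ is $3$-closed. In rows 5 and 6, it is $2$-closed.
\item In rows 3, 4 and 7, no element of $H$ has order $|K|$.
\item In row 8, $H/O_2(H)$ has no element of order $10$ and $O_2(H)$ has exponent at most $4$. So $H$ has no element of order $40$.
\end{itemize}

In rows 9--12, $X$ acts on the natural $22$, $23$ or $24$ points. The group $\PSL_3(4)\leq S$ acts on $21$ of them as on the projective plane and fixes the others. Extend the group of elations with a given centre, or with a given axis, by an element of order $5$. We obtain Schmidt groups $K_1,K_2\simeq2^4{:}5$ with orbit lengths $1,20$ and $5,16$ on the plane, respectively. The group $K_1\leq M_{22}$ fixes no $6$-set, and $K_2\leq M_{23}$ fixes no $3$-set. The group $K_2\leq M_{24}$ fixes a point but no $4$-set, so it preserves no sextet. This excludes rows 9, 10 and 12.

For row 11, use $\Alt_8\simeq\SL_4(2)\leq M_{23}$. Its orbits are the $8$ letters and the $15$ nonzero vectors of $\F_2^4$. Let $K\simeq\SL_2(3)$ act on the letters as on $\F_3^2\setminus\{0\}$, and let $z$ be its involution. Involutions of $M_{23}$ fix $7$ points, so $z$ is a transvection, with axis $W$ and centre $\langle v\rangle$, say. The group $O_2(K)\simeq Q_8$ is semiregular on the $16$ points moved by $z$.

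An element of order $3$ cannot centralize every factor of the flag $0<\langle v\rangle<W<\F_2^4$. So $K$ induces a group of order $3$ on $W/\langle v\rangle$. Also, $O_2(K)$ is nontrivial on $W$, since the pointwise stabilizer of $W$ is abelian. Hence $K$ is transitive on the six vectors of $W\setminus\langle v\rangle$. Thus $K$ has one fixed point, its other orbits have length at least $6$, and it fixes no $4$-set.

\smallskip
C a s e~~3:~~$S$ is of Lie type and $p\in\pi$. Suppose first that $H$ lies in a Borel subgroup. Then $H=U\rtimes A$, where $U$ is a Sylow $p$-subgroup of $S$ and $A$ is abelian. By Lemma~\ref{nil}, every $\pi$-subgroup $Y$ is $t$-nilpotent for all $t\in\pi\setminus\{p\}$. So $Y=P\rtimes B$ with $P$ a $p$-group and $B$ a $p'$-group. By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, there is a parabolic subgroup $M$, possibly equal to $S$, with $Y\leq M$ and $P\leq O_p(M)$. After conjugation we may assume $H\leq M$. By Theorem~\ref{W}, $B$ is $M$-conjugate into $A$. Hence $Y$ is conjugate into $O_p(M)A\leq H$. This gives $S\in\D_\pi$, a contradiction.

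So (1) or (2) of Lemma~\ref{def} holds. Then $H$ has a section $\PSL_2(q)$, so $2$, $3$ and all prime divisors of $q+1$ lie in $\pi$. By $(c)$, it suffices to find a test $\pi$-subgroup that lies in no $S$-conjugate of $H$. For $S=\PSL_n(q)$ with $q$ even, Lemma~\ref{uni} provides one.

Let $S=\PSL_n(q)$ with $q$ odd. If $n=3$, take the irreducible subgroup $\Alt_4$ of signed permutation matrices. Let $n\geq4$, and let $n_1,\dots,n_c$ be the dimensions of the factors of the flag stabilized by $H$. The odd number $|S:H|$ is congruent modulo $2$ to $n!/(n_1!\cdots n_c!)$. So the binary expansions of the $n_i$ are disjoint. Hence $m=\max n_i$ satisfies $m>n/2$, and $m\geq3$. The group $H$ fixes a nonzero proper subspace of dimension or codimension at most $n-m<m$. By duality we may assume that it has such a dimension.

By Zsigmondy's theorem, $q^m-1$ has a primitive prime divisor $t$. It lies in $\pi$, since $H$ involves $\PSL_m(q)$. Write $V=E\oplus E'$ with $\dim E=m$. Let $y$ of order $t$ act irreducibly on $E$ and trivially on $E'$. Choose $\nu\in\mathrm{End}(V)$ that kills $E$ and maps $E'$ injectively into $E$. The restriction $y_0$ of $y$ to $E$ generates a field $\F_p[y_0]$, so
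$$K=(1+\F_p[y_0]\nu)\rtimes\langle y\rangle$$
is a Schmidt group. A nonzero $K$-submodule is the sum of its intersections with $E$ and $E'$, and it is $\nu$-invariant. So it contains $E$, and $K$ fixes no nonzero subspace of dimension less than $m$.

Finally, let $S=\Omega_{2l}^\eta(q)$ be as in Lemma~\ref{def}(2). Since $\eta=(-1)^{l-3}$, we can write $V=V_0\perp V_1\perp\dots\perp V_{l-3}$, where $V_0$ is a $6$-space of plus type and the other summands are anisotropic planes. We have $\Omega(V_0)\simeq\SL_4(q)$, and the singular $1$-spaces of $V_0$ correspond to the $2$-spaces of $\F_q^4$. Take $K\leq\Omega(V_0)$ from Lemma~\ref{uni} with $n=4$ and $k=2$. Let it act irreducibly on each plane through an embedding of $K/O_2(K)$ in $\Omega(V_i)\simeq C_{q+1}$. Every invariant $1$-space of $V$ then lies in $V_0$ and is nonsingular. So $K$ lies in no conjugate of $H$.

\smallskip
C a s e~~4:~~$S$ is of Lie type, $p\notin\pi$ and $\{2,3\}\nsubseteq\pi$. We follow Lemma~\ref{cross}. In (1), the subgroup ${}^2G_2(3)\simeq\mathrm{P\Gamma L}_2(8)$ of $S$ contains the Schmidt groups $2^3{:}7$ and $D_{14}$. They cannot both embed in $H$.

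Consider (2). For odd $r$ this case is covered by \cite[Theorem 5]{VR02}; the following argument works for $r=2$ as well. Put $G_0=\bG^F$. Every $t\in\tau$ is at least $5$, and the Sylow $t$-subgroups of $S$ are abelian. Hence $t\nmid|G_0:S|$: otherwise $S=\PSL^\eta_n(q)$ with $t\mid(n,q-\eta)$, and these Sylow subgroups would be nonabelian.

Let $\bT$ be a Sylow $\varepsilon$-torus of $\bG$. By Lemma~\ref{tori}, $N_{G_0}(\bT)$ contains a Sylow $t$-subgroup $P$ of $G_0$. The elements of order dividing $t$ in $\bT$ form a normal subgroup of $N_{G_0}(\bT)$, so they lie in the abelian group $P$. By Minkowski's lemma, $P$ centralizes $\bT$. Therefore the $\tau$-part $A(\bT)$ of the abelian group $C_{G_0}(\bT)$ is a $\tau$-Hall subgroup of $S$. It is normal in $N_{G_0}(\bT)$.

By Lemma~\ref{nil}, any $\pi$-subgroup of $S$ has the form $Y=B\rtimes Q$, with $B$ a $\tau$-group and $Q$ an $r$-group. By Theorem~\ref{W}, we may choose $\bT$ with $B\leq A(\bT)$. Then $\bC=C_{\bG}(B)^\circ$ is reductive, is stable under $F$ and $Q$, and contains $\bT$. By Lemma~\ref{tori}, $Q$ normalizes a Sylow $\varepsilon$-torus $\bT_1$ of $\bC$, which is also one of $\bG$. Thus $B\leq A(\bT_1)$ and $Q\leq N_S(A(\bT_1))$. By Theorem~\ref{W} again, we may assume that $A(\bT_1)$ is the normal $\tau$-Hall subgroup of $H$. Sylow's theorem in $N_S(A(\bT_1))$ now conjugates $Y$ into $H$. So $S\in\D_\pi$, a contradiction.

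In (3) we use a cyclic variant of the abelian subgroups in \cite[Lemma 12]{MRV}. Write $V=V_1\oplus V_2$ with $\dim V_1=r-1$, orthogonally if $\eta=-$. There is $y\in\SL^\eta_n(q)$ of order $r$ with $[V,y]=V_1$ that centralizes $V_2$. Fix $t\in\tau$ and a root of unity $\nu$ of order $t$. Let $b\in\SL^\eta_n(q)$ act as $\nu^{n-r+1}$ on $V_1$ and as $\nu^{1-r}$ on $V_2$. These scalars differ, since $t>n$. Thus $\langle y,b\rangle\simeq C_{rt}$, and $[V,y]$ is a full eigenspace of $b$ of dimension $r-1$.

Automorphisms preserve these properties, so by $(b)$ we may assume $y\in R$ and $b\in D$. Then $y$ is an $r$-cycle, and $b$ is scalar on the span of the $r$ basis vectors moved by $y$. This span properly contains $[V,y]$, a contradiction.

\smallskip
C a s e~~5:~~$S$ is of Lie type, $p\notin\pi$ and $2,3\in\pi$. Here $p\geq5$, and we follow Lemma~\ref{23}. The simply connected version of $S$ has a subgroup $\SL_2(3)$ in a long root subgroup $\SL_2(q)$, and automorphisms permute the subgroups of this kind. By $(b)$, the image of one of them, say $K_0$, lies in $H$. So Lemma~\ref{root} excludes (1).

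In (4), $H$ is monomial over $\overline{\F}_q$, because a nondegenerate plane has exactly two isotropic lines over this field. As a $K_0$-module, $V\otimes\overline\F_q$ is the sum of two copies of the natural $2$-dimensional module $E$ and a trivial module. Take a summand that contains $E$ and is induced from a linear character of some $L\leq K_0$. By Frobenius reciprocity it contains the trivial module at most once, so $2\leq|K_0:L|\leq5$. Hence $L\simeq Q_8$ or $L\simeq C_6$. In the first case $E|_L$ has no linear constituent. In the second case $E$ occurs twice in the summand, although $E|_L$ is multiplicity-free. Both contradict Frobenius reciprocity.

In (2) we use the subgroup structure of $\PSL_2(q)$ \cite[II.8]{Hup}. If $H\simeq\Alt_4$, take $\Sym_3\leq S$. If $H\simeq\Alt_5$, then two of the primes $2,3,5$ divide the same number $(q\pm1)/2$. So $S$ has an element of order $6$, $10$ or $15$, and $H$ has none. If $H\simeq\Sym_4$, then $S$ has two classes of subgroups $\Sym_4$ and two classes of subgroups $\Alt_4$. As $H$ contains only one subgroup $\Alt_4$, this contradicts $(c)$.

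In (3), if $n=3$, then $H$ is reducible and we take an irreducible $\Alt_4$. Let $n\geq4$. Embed $K=\SL_2(3)$ in $\mathrm{Sp}_4(q)$ by the third symmetric power of its natural module. Then embed it in $\SL_n^\eta(q)$ or $\mathrm{Sp}_n(q)$ by adding a trivial summand. If $y\in K$ has order $3$, then
$$\dim[V,K]=4,\qquad\dim[V,y]=2.$$
Automorphisms preserve these dimensions, so we may assume that $K$ preserves the decomposition in (3).

If $y$ moved one of the $2$-spaces, then $\dim[V,y]\geq4$. Since the conjugates of $y$ generate $K$, the group $K$ fixes every $2$-space of the decomposition. So $V$ is a direct sum of $K$-submodules of dimension at most $3$, orthogonal if there is a form. On each of them the spectrum of $y$ is closed under inversion, because $q\equiv-\eta\pmod3$ or the form is symplectic. Hence $y$ is nontrivial on only one of them, and so is $K$. This gives $\dim[V,K]\leq3$, a contradiction.

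In (5), a cyclic torus of order $(q^2+1)(q+\eta)$ in $\SL_4^\eta(q)$ gives an element of order $15$ in $S$. The group $H$ has no such element.

In (6), the chain
$$C_{q^2-1}\leq\SL_3(q)\leq G_2(q)\leq\Omega_7(q)\leq\mathrm P\Omega^+_8(q)$$
gives an element of order $24$ in the first three groups $S$. There is none in $G_2(2)\leq\Omega_7(2)\leq\Omega_8^+(2)$ by \cite{Atlas}. For $S=\Omega_9(q)$ we have $7\in\pi$, so $7$ divides $q^3-1$ or $q^3+1$. Hence one of the subgroups $\Omega_6^\pm(q)\times\Omega_3(q)$ contains an element of order $21$. There is none in $\Omega_8^+(2)$, and hence none in $H$.

Every case leads to a contradiction.
\end{proof}

\section{Proof of the main theorem}

Necessity follows from the definition of $\D_\pi$. For sufficiency, suppose that there is a group $G$ with $H\in\Hall_\pi(G)$ such that
\begin{itemize}
\item[(1)] every test $\pi$-subgroup of $G$ is conjugate to a subgroup of $H$;
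\item[(2)] $G\notin\D_\pi$;
\item[(3)] $|G|$ is minimal subject to (1) and (2).
\end{itemize}
Let $N$ be a minimal normal subgroup of $G$. By Lemmas~\ref{ext} and~\ref{test}(3), the group $G/N$ and its Hall subgroup $HN/N$ satisfy (1). So $G/N\in\D_\pi$. By Lemma~\ref{ext},
$$N=S_1\times\dots\times S_k,$$
where the $S_i$ are conjugate nonabelian simple groups that do not satisfy $\D_\pi$. The same lemma gives $H\cap S_i\in\Hall_\pi(S_i)$ and $H\cap N=\prod_i(H\cap S_i)$.

If $2\in\pi$, then a Sylow $2$-subgroup of $N_G(S_1)$ is conjugate into $H$. After renumbering the factors, we may assume in this case that $H$ contains a Sylow $2$-subgroup of $N_G(S_1)$. Put $S=S_1$ and $X=N_G(S)/C_G(S)$. Then $S$, $X$ and $H\cap S$ satisfy condition $(a)$ of Lemma~\ref{simple}.

To verify $(b)$, let $K$ be a test $\pi$-subgroup of $S$. Choose $g_i\in G$ with $S^{g_i}=S_i$, and put
$$\widehat K=\{x^{g_1}x^{g_2}\cdots x^{g_k}\mid x\in K\}\simeq K.$$
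By (1), $\widehat K^g\leq H\cap N$ for some $g\in G$. There is an index $i$ with $S_i^g=S$. Projecting onto $S$, we get $K^{g_ig}\leq H\cap S$, where $g_ig\in N_G(S)$. So $(b)$ holds, and Lemma~\ref{simple} gives $S\in\D_\pi$. This contradiction proves Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{cover}]
By Lemma~\ref{ext} we may assume that $G$ is nonabelian simple. If $\pi(G)\subseteq\pi_i$ for some $i$, there is nothing to prove. Otherwise all $\pi_i$-Hall subgroups of $G$ are solvable by \cite[Lemmas 4 and 10]{GRV}. Hall's theorem, applied in these subgroups, shows that $G\in\D_{\{r,s\}}$ for all $r,s\in\pi$.

By \cite[Theorem 1]{BK}, a group with $\{r,s\}$-Hall subgroups for all $r,s\in\pi$ has a solvable $\pi$-Hall subgroup $H$. This $H$ contains an $\{r,s\}$-Hall subgroup of $G$, and hence a conjugate of every $\{r,s\}$-subgroup. Theorem~\ref{main} now applies.
\end{proof}

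\begin{proof}[Proof of Corollary~\ref{pairs}]
The `only if' part follows from Corollary~\ref{cover} and \cite[Theorem 1]{BK}. The `if' part is Hall's theorem applied in a solvable $\pi$-Hall subgroup.
\end{proof}

We close with three examples showing that each part of the definition of a test group is needed.

\smallskip
1. {\em The cyclic test groups cannot be omitted.} Let $G=O'N$ and $\pi=\{3,5\}$. Since $|G|_\pi=3^4\cdot5$, every noncyclic test $\pi$-subgroup is a Hall subgroup $3^4{:}5$. These are conjugate, because they have Sylow series of the same complexion \cite[Theorem A1]{Hall}. Yet $G\notin\D_\pi$.

\smallskip
2. {\em The noncyclic test groups cannot be omitted.} For $\pi=\{2,3\}$, the group $\Alt_5\notin\D_\pi$ has a $\pi$-Hall subgroup and no cyclic test $\pi$-subgroup.

\smallskip
3. {\em Schmidt subgroups and cyclic subgroups do not suffice.} Let $\pi=\{2,3\}$. Write $\Alt_5=L/R$ with $L$ free of rank $2$, and put $G=L/R'R^3$. Then $G\notin\D_\pi$ by Lemma~\ref{ext}, and the preimage $H$ of $\Alt_4$ is a $\pi$-Hall subgroup.

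Suppose that $g\in L$ has order $3$ modulo $R$. By freeness, the map $\langle g,R\rangle\to C_3$ with kernel $R$ lifts to a map onto $C_9$. The lift kills $R'R^3$ and sends $g$ to a generator. Hence all elements of order $3$ in $G$ lie in $R/R'R^3$. A normal Sylow $3$-subgroup of a Schmidt group has exponent $3$ \cite[III.5.2]{Hup}. So every Schmidt or cyclic $\pi$-subgroup of $G$ has a $2$-closed image in $\Alt_5$, and is therefore conjugate to a subgroup of $H$.

\end{document}
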